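\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\Hm}{\dot H^{-1}}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\title[The porous medium limit of the thin film Muskat problem]{The optimal rate in the porous medium limit of the thin film Muskat problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When the density $\e$ of the lighter fluid in the thin film Muskat problem tends to zero, the height of the denser fluid approaches the solution to the porous medium equation. We prove that the error in $H^{-1}$ is of order $\e$ and that this order is optimal. The estimate holds in every space dimension, for every weak solution with data of finite energy and second moment, and uniformly for viscosity ratios bounded away from zero. We also show that all such solutions are bounded for positive times, and that the lighter fluid stays at rest in the limit whenever its mobility vanishes.
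\end{abstract}

\maketitle

\section{Introduction and main results}

The heights $f_\e,g_\e\ge0$ of two thin superposed fluid layers in a porous medium obey the thin film Muskat problem
\begin{equation}\label{Pe}
\left\{
\begin{aligned}
\p_t f_\e&=\dv[f_\e\nabla((1+\e)f_\e+\e g_\e)],\\
\p_t g_\e&=\mu\e\dv[g_\e\nabla(f_\e+g_\e)],
\end{aligned}
\right.
\qquad (t,x)\in(0,\infty)\times\R^d,\ d\ge1 .
\end{equation}
Here $\e=\rho_+/(\rho_--\rho_+)$ and $\mu=\mu_-/\mu_+$, the signs $-$ and $+$ referring to the density and viscosity of the lower and upper fluid. The model is derived in \cite{EMM}, and weak solutions are obtained from its gradient flow structure in \cite{LM13}. On bounded domains and for bounded data, bounded weak solutions are constructed in \cite{LMa,LMb} by means of a sequence of polynomial Liapunov functionals.

Setting $\e=0$ in the first equation gives the porous medium equation
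\begin{equation}\label{PME}
\p_t\ov f=\dv(\ov f\nabla\ov f),\qquad \ov f(0)=f_0 .
\end{equation}
We study the limit $\e\to0$ under the sole assumption
\begin{equation}\label{PC}
\e\in(0,1),\qquad \mu\ge\ov\mu,
\end{equation}
where $\ov\mu>0$ is fixed. This contains the regimes $\mu=\ov\mu\e^{-\alpha}$, $\alpha\ge0$, considered by Lauren\c cot and Matioc \cite{LM}. The data belong to the set $\cK$ of probability densities on $\R^d$ which lie in $L_2(\R^d)$ and have a finite second moment. We put
\[
h_\e:=f_\e+g_\e,\qquad p_\e:=f_\e+\e h_\e,\qquad \nu:=\mu\e,
\]
and recall the existence result \cite[Theorem~1.1]{LM}, which goes back to \cite{LM13}.

\begin{thm}\label{T:0}
Given $(f_0,g_0)\in\cK^2$, there is $(f_\e,g_\e):[0,\infty)\to\cK^2$, bounded and weakly continuous with values in $L_2$ and belonging to $L_2(0,T;H^1)$ for all $T>0$, which solves \eqref{Pe} in the sense of distributions, equals $(f_0,g_0)$ at $t=0$, and satisfies for almost all $t>0$
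\begin{align*}
\mathcal H(t)+\int_0^t\!\!\int\big[|\nabla f_\e|^2+\e|\nabla h_\e|^2\big]&\le\mathcal H(0),\\
\mathcal E(t)+\frac12\int_0^t\!\!\int\big[f_\e|\nabla p_\e|^2+\e\nu g_\e|\nabla h_\e|^2\big]&\le\mathcal E(0),
\end{align*}
where $\mathcal H:=\int[f_\e\ln f_\e+\mu^{-1}g_\e\ln g_\e]$ and $\mathcal E:=\frac12\int[f_\e^2+\e h_\e^2]$.
\end{thm}

Any pair with these properties is called a \emph{weak solution}. We denote by $\ov f$ the usual $L_1$-solution to \eqref{PME}, see \cite{Va07}.

In \cite{LM}, $f_\e$ is shown to converge along a subsequence in any dimension. For $d\le4$, Theorem~1.3 there bounds $\|f_\e(t)-\ov f(t)\|_{H^{-1}}$ by $Ce^{Ct}\e^{(6d+36)/(11d+36)}$. Corollary~1.4 there states the bound $Ce^{Ct}\e$ for bounded data, assuming that $f_\e$ is bounded independently of $\e$. In the arXiv version, to which we refer, the Gronwall inequalities behind both statements concern the \emph{square} of the norm, so they yield half of these exponents. We know of no later improvement. Our main result is stronger under either reading.

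\begin{thm}\label{MT1}
Let $d\ge1$ and $(f_0,g_0)\in\cK^2$. There is $C=C(d,f_0,g_0,\ov\mu)$ such that, under \eqref{PC}, every weak solution satisfies
\[
\|f_\e(t)-\ov f(t)\|_{H^{-1}}\le\|f_\e(t)-\ov f(t)\|_{\Hm}\le C(1+t)^C\,\e,\qquad t\ge0.
\]
\end{thm}

We have not optimized the power of $1+t$. The power of $\e$ is the best possible in each of the regimes of \cite{LM}.

\begin{prop}\label{P:opt}
Let $d\ge1$, $\alpha\ge0$, and $\mu=\ov\mu\e^{-\alpha}$. There are $(f_0,g_0)\in\cK^2$ and corresponding weak solutions with
\[
\liminf_{\e\to0}\ \e^{-1}\sup_{0\le t\le1}\|f_\e(t)-\ov f(t)\|_{H^{-1}}>0 .
\]
\end{prop}

The proof of Theorem~\ref{MT1} uses the following smoothing effect. In contrast to \cite{LMa,LMb}, it concerns all weak solutions and unbounded data.

\begin{thm}\label{MT2}
Under \eqref{PC}, every weak solution satisfies
\[
\|f_\e(t)\|_\infty+\nu\|g_\e(t)\|_\infty\le Kt^{-d/(d+4)},\qquad t>0,
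\]
with $K=K(d,f_0,g_0,\e,\mu)$. If $\nu\le1$, then $K$ depends only on $d$, $f_0$, $g_0$, and $\ov\mu$.
\end{thm}

Finally, $g_\e\to g_0$ is proved in \cite[Theorem~1.5]{LM} for $\alpha<1/(d+2)$, with rate $\e^{1/(d+2)-\alpha}$ in $H^{-1-d}$. The next result improves this rate and covers all $\alpha<1$. The convergence fails in general for $\alpha=1$.

\begin{thm}\label{MT3}
Under \eqref{PC}, with $C=C(d,f_0,g_0,\ov\mu)$, every weak solution satisfies
\[
\|g_\e(t)-g_0\|_{H^{-2-d}}+\|g_\e(t)-g_0\|_{H^{-1-d}}^2\le C(1+t)^C\mu\e,\qquad t\ge0.
\]
\end{thm}

The paper is organized as follows. In Section~\ref{S2} we attach an entropy to each convex function of one variable and deduce that weak solutions are bounded. The symmetry criterion used there is that of \cite{LMa,LMb}. The integral formula is in the spirit of kinetic formulations \cite{LPT}, and the use of a convex Riemann invariant in that of \cite{CCS}. Section~\ref{S3} contains the estimates which are uniform in $\e$, in particular $L_2$-bounds for $g_\e$. Theorem~\ref{MT1} is proved in Section~\ref{S4}. For $\nu\le1$ we combine the classical duality method \cite{Va07} with Hardy-type inequalities for the dual solution, which rest on the Aronson--B\'enilan estimate \cite{AB} and on a computation akin to that of \cite{OW}. Section~\ref{S5} contains the proofs of Proposition~\ref{P:opt} and Theorem~\ref{MT3}.

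\section{Entropies and boundedness of weak solutions}\label{S2}

From now on we fix a weak solution and drop the index $\e$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $d$, $f_0$, $g_0$, and $\ov\mu$, and $C_T$ is a quantity bounded by $C(1+T)^C$. Theorem~\ref{T:0} and the identity $\frac{d}{dt}\int|x|^2(f+g/\mu)=d\int(f^2+\e h^2)$ give
\begin{align}
\|f(t)\|_2^2+\e\|h(t)\|_2^2+\int_0^\infty\!\!\int\big[f|\nabla p|^2+\e\nu g|\nabla h|^2\big]&\le C,\label{E1}\\
\int|x|^2\Big(f+\frac g\mu\Big)(t)+\int_0^t\|\nabla f\|_2^2&\le C(1+t),\label{E2}
\end{align}
see the proof of \cite[Lemma~2.1]{LM}, which uses only $\mu\ge\ov\mu$. By weak continuity and the energy inequality, $(f,g)(t)\to(f_0,g_0)$ strongly in $L_2$ as $t\to0$. The function $\ov f$ satisfies \eqref{E1}--\eqref{E2} with $\e=0$ and $g=0$, as well as
\begin{equation}\label{AB}
\|\ov f(t)\|_\infty\le Ct^{-d/(d+4)},\qquad \Delta\ov f\ge-1/t\quad\text{in distributions},
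\end{equation}
see \cite{AB,Va06,Va07}.

With $z:=\nu g$ and $u=(u_1,u_2):=(f,z)$, the system reads
\[
\p_tu=\dv(A(u)\nabla u),\qquad A(u):=\begin{pmatrix}(1+\e)f&f/\mu\\ \nu z&z\end{pmatrix}.
\]
Its fluxes $J_1=f\nabla p$ and $J_2=\nu z\nabla h$ have the form $J_i=\sqrt{u_i}\,V_i$ with $V_i\in L_2((0,\infty)\times\R^d)$. For a function $\Phi$ of $u$ we write $\Phi_i$ for its partial derivatives and set $\cD_\Phi:=\sum_i\nabla(\Phi_i(u))\cdot J_i$.

\begin{lemma}\label{L:chain}
Let $\Phi\in C^2([0,\infty)^2)$ with $\Phi(0)=0$, and let $\zeta$ be bounded and Lipschitz on $Q:=[t_1,t_2]\times\R^d$. Then
\begin{equation}\label{chain}
\Big[\int\zeta\Phi(u)\Big]_{t_1}^{t_2}+\iint_Q\zeta\cD_\Phi=\iint_Q\Big[\Phi(u)\p_t\zeta-\sum_i\Phi_i(u)J_i\cdot\nabla\zeta\Big]
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(i)] $\zeta=\zeta(t)$, and $D^2\Phi$ and $\sqrt{u_i}\,|D\Phi_i|$, $i=1,2$, are bounded on $[0,\infty)^2$;
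\item[(ii)] $u$ is bounded on $Q$.
\end{itemize}
In case (ii), $\Phi$ may also be $u_i\ln u_i$, or be homogeneous of degree $2$ and $C^2$ away from the origin.
\end{lemma}

\begin{proof}
Let a superscript $r$ denote mollification in $x$. The identity holds for $(u^r,J^r)$. Since $|J_i^r|^2\le u_i^r\,(|V_i|^2)^r$, we have $|\nabla(\Phi_i(u^r))\cdot J_i^r|\le K(|\nabla u^r|^2+(|V_i|^2)^r)$ with $K$ independent of $r$, and the right-hand side converges in $L_1(Q)$. We may thus let $r\to0$, using also $u^r(t)\to u(t)$ in $L_1\cap L_2$ and, in case (ii), $J^r\to J$ in $L_1(Q)$.

For the last assertion, apply \eqref{chain} to $\Phi(\cdot+(\theta,\theta))-\Phi(\theta,\theta)$ and let $\theta\to0$ by dominated convergence. Here we use that $\nabla u_i=0$ a.e.\ on $\{u_i=0\}$, and that $u_i\ln u_i\in L_1$ by \eqref{E2}.
\end{proof}

In the rest of this section, constants may depend on $\e$ and $\mu$. Consider the differential system
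\begin{equation}\label{ODE}
\dot\xi=\xi\big(\xi/\mu-(1+\e)\eta\big),\qquad \dot\eta=\eta(\xi-\nu\eta),
\end{equation}
with $\eta(0)=1$ and $\xi(0)=\max\{\nu,\min\{1,\mu\}\}$. The ratio $X:=\xi/\eta$ starts in $\mathcal I:=[\nu,(1+\e)\mu]$ and satisfies
\[
\dot X=-X\eta\,\phi(X),\qquad \phi(X):=(1+\e-X/\mu)+(X-\nu).
\]
The affine function $\phi$ takes the values $1$ and $\mu$ at the endpoints of $\mathcal I$. Hence $X$ is strictly decreasing. While $X\in\mathcal I$, the derivative $d\ln\eta/dX$ is bounded, so $X$ leaves $\mathcal I$ in finite time in both directions. For large positive $s$ we then have $\dot\eta\le-c\eta^2$ and $X\le C$. For large negative $s$ we have $\dot\xi\ge c\xi^2$ and $X\ge c$. The solution is therefore global and positive, and
\begin{equation}\label{decay}
\xi(s)+\eta(s)\le C/(1+|s|),\qquad s\in\R .
\end{equation}

Let $\ell_s$ be the linear form $\ell_s(u):=\xi(s)f+\eta(s)z$, identified with a row vector. Then
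\begin{equation}\label{ldot}
\dot\ell_s(u)=\eta^2\big[fX^2/\mu+(z-(1+\e)f)X-\nu z\big].
\end{equation}
For $u\in[0,\infty)^2\setminus\{0\}$, the bracket has exactly one positive root, which is simple and lies in $\mathcal I$. Hence
\[
\Theta(u):=\max_{s\in\R}\ell_s(u)
\]
is attained at a unique $s^*(u)$. The function $\Theta$ is homogeneous of degree one and smooth away from $0$, and $D\Theta=\ell_{s^*}$. With $X=X(s^*)$, the eigenvalues of $A(u)$ are
\[
\lambda=(1+\e)f+\frac{\nu z}X=z+\frac{fX}\mu,\qquad \lambda'=f\Big(1+\e-\frac X\mu\Big)=z\Big(1-\frac\nu X\Big),
\]
and we have
\begin{equation}\label{eig}
\ell_{s^*}A=\lambda\ell_{s^*},\qquad 0\le\lambda'<\lambda,\qquad \max\{f,z\}\le\lambda\le2f+z .
\end{equation}
We also write $\Theta$ for the function $\Theta(u(t,x))$.

\begin{lemma}\label{L:bdd}
There is $K=K(d,f_0,g_0,\e,\mu)$ such that $\|u(t)\|_\infty\le Kt^{-d/(d+4)}$ for $t>0$.
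\end{lemma}

\begin{proof}
\textbf{A family of entropies.} Let $\beta''\ge0$ be continuous with compact support in $(0,\infty)$, let $\beta(0)=\beta'(0)=0$, and set
\[
\Phi(u):=\int_\R\beta(\ell_s(u))\,ds .
\]
This function is convex. It satisfies condition (i) of Lemma~\ref{L:chain}: indeed $f\xi+z\eta$ is bounded where $\beta''(\ell_s(u))\ne0$, and $(\xi+\eta)^{3/2}$ is integrable by \eqref{decay}. By \eqref{ldot}, the difference of the off-diagonal entries of $D^2\Phi\,A$ is
\[
\int_\R\beta''(\ell_s(u))\,\dot\ell_s(u)\,ds=\big[\beta'(\ell_s(u))\big]_{-\infty}^{\infty}=0 .
\]
So $D^2\Phi\,A$ is symmetric, and the right eigenvectors $e$ and $e'$ of $A$ for $\lambda$ and $\lambda'$ are orthogonal with respect to $D^2\Phi$. We may take $e$ with non-negative components, and $\ell_{s^*}(e')=0$. Expanding $\nabla u$ in the basis $(e,e')$ gives
\[
\cD_\Phi\ge\lambda|\nabla\Theta|^2\int_\R\beta''(\ell_s(u))\frac{\ell_s(e)^2}{\ell_{s^*}(e)^2}\,ds .
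\]
By \eqref{ODE} and \eqref{decay}, $\ell_s\ge(1-C_0|s-s^*|)\ell_{s^*}$ componentwise for some constant $C_0$. So if $\Theta>l>0$ and $|s-s^*|\le(1-l/\Theta)/(2C_0)$, then $\ell_s\ge\ell_{s^*}/2$ and $\ell_s(u)\ge(\Theta+l)/2$. Let $\beta''$ increase to the indicator function of $(l,\infty)$. In the limit,
\[
c\,\frac{(\Theta-l)_+^3}{\Theta}\le\Phi(u)\le C\Theta^2\mathbf 1_{\{\Theta>l\}},
\]
and the lower bound for $\cD_\Phi$ is at least $c(\Theta-l)_+|\nabla\Theta|^2$. By \eqref{chain} and monotone convergence, for $0<t_1<t_2<T$,
\begin{equation}\label{DG}
\sup_{(t_2,T)}\int\frac{(\Theta-l)_+^3}\Theta+\int_{t_2}^T\!\!\int(\Theta-l)_+|\nabla\Theta|^2\le\frac C{t_2-t_1}\int_{t_1}^T\!\!\int_{\{\Theta>l\}}\Theta^2 .
\end{equation}

\textbf{De Giorgi's iteration.} Given $k,\tau>0$, set $k_j:=k(1-2^{-j-1})$, $t_j:=\tau(1-2^{-j-1})$, $v_j:=(\Theta-k_j)_+$, and $E_j:=\int_{t_j}^{2\tau}\|v_j\|_2^2$. Taking $l=(k_j+k_{j+1})/2$ in \eqref{DG}, we get
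\[
\sup_{(t_{j+1},2\tau)}\|v_{j+1}\|_2^2+k\int_{t_{j+1}}^{2\tau}\|\nabla v_{j+1}\|_2^2\le C\,16^jE_j/\tau .
\]
The set $\{v_{j+1}>0,\ t_{j+1}<t<2\tau\}$ has measure at most $C4^jE_j/k^2$. H\"older's inequality and the inequality $\iint v^{2+4/d}\le C\sup_t\|v\|_2^{4/d}\iint|\nabla v|^2$ then yield
\[
E_{j+1}\le C^{j+1}\tau^{-1}k^{-\frac{d+4}{d+2}}E_j^{1+\frac2{d+2}} .
\]
As $E_0\le C\tau$, we have $E_j\to0$ if $k=K\tau^{-d/(d+4)}$ with $K$ large. Thus $\Theta\le k$ on $(\tau,2\tau)\times\R^d$, and $\Theta\ge\ell_0(u)\ge c|u|$ completes the proof.
\end{proof}

Case (ii) of Lemma~\ref{L:chain} is now available for all $t_1>0$. When $\Phi$ is bounded by a multiple of $|u|^2$, we may let $t_1\to0$ by the strong continuity at $t=0$.

\begin{lemma}\label{L:sub}
Let $\beta\in C^2([0,\infty))$ be non-decreasing and vanish near $0$, and set $\kappa:=(\nu f+z/\mu)/(4\Theta)$. Then $\cD_\Theta\ge-\kappa|\nabla\Theta|^2$ on $\{u\neq0\}$ and, in distributions for $t>0$,
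\begin{equation}\label{sub}
\p_t\beta(\Theta)\le\dv(\lambda\nabla\beta(\Theta))-\big(\lambda\beta''(\Theta)-\kappa\beta'(\Theta)\big)|\nabla\Theta|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first claim is an inequality between quadratic forms depending continuously on $u\ne0$, so we may assume $f,z>0$. We evaluate everything at $s=s^*(u)$. Then $\dot\ell=\xi\eta\lambda'(-1/f,1/z)$, and comparing components with the help of \eqref{ODE} gives
\[
\dot\ell A=\lambda'\big[\dot\ell+(\nu\eta-\xi/\mu)\ell\big].
\]
Differentiating $\dot\ell_{s^*(u)}(u)=0$ gives $\dot\ell(\nabla u)=\omega\nabla s^*$ with $\omega:=-\ddot\ell(u)$. By \eqref{ldot} and $\eta\phi(X)=\lambda'\Theta/(fz)$,
\[
\omega=\xi\eta\Big(\frac{fX}\mu+\frac{\nu z}X\Big)\frac{\lambda'\Theta}{fz} .
\]
Consequently,
\begin{align*}
\cD_\Theta&=\nabla s^*\cdot\dot\ell(A\nabla u)=\lambda'\big[\omega|\nabla s^*|^2+(\nu\eta-\xi/\mu)\nabla s^*\cdot\nabla\Theta\big]\\
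&\ge-\frac{fz\,(\nu-X/\mu)^2/X}{4\Theta\,(fX/\mu+\nu z/X)}\,|\nabla\Theta|^2\ge-\kappa|\nabla\Theta|^2,
\end{align*}
where the last step uses $(\nu-X/\mu)^2\le\nu^2+X^2/\mu^2$. Since $\xi J_1+\eta J_2=\lambda\nabla\Theta$ by \eqref{eig}, the inequality \eqref{sub} follows from \eqref{chain} with $\Phi=\beta(\Theta)$.
\end{proof}

\section{$\e$-independent estimates and proof of Theorem~\ref{MT2}}\label{S3}

Constants are again independent of $\e$ and $\mu$. With $G:=\e g=z/\mu$, the system reads
\begin{equation}\label{fG}
\p_tf=\dv[f\nabla((1+\e)f+G)],\qquad \mu^{-1}\p_tG=\dv[G\nabla(G+\e f)] .
\end{equation}
We treat the cases $\nu\le1$ and $\nu\ge1$ separately.

\begin{lemma}\label{L:L2}
If $\nu\le1$, then $cf+z\le\Theta\le C(f+z)$ and
\[
\sup_{t\ge0}\|\Theta(t)\|_2^2+\int_0^\infty\!\!\int\Theta|\nabla\Theta|^2\le C .
\]
In particular, $c\Theta\le\lambda\le C\Theta$, $\kappa\le C$, and $G\le C\Theta$.
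\end{lemma}

\begin{proof}
Here $X(0)=m:=\min\{1,\mu\}$, so $\Theta\ge\ell_0(u)=mf+z$. On $\mathcal I$ we have $\phi\ge m$ and $\phi\ge X-1$, hence $\phi\ge c(1+X)$. Moreover,
\[
-\frac1\phi\le\frac{d\ln\eta}{dX}\le0\le\frac{d\ln\xi}{dX}\le\frac2{X\phi}\qquad\text{on }\mathcal I .
\]
Integrating from $X=m$ shows that $\xi+\eta\le C$ while $X\in\mathcal I$. This gives the upper bound for $\Theta$.

If $\mu\ge1$, then $\kappa\Theta\le\lambda/2$. Hence $\cD_{\Theta^2/2}\ge\lambda|\nabla\Theta|^2/2$ by Lemma~\ref{L:sub}, and the estimate follows from \eqref{chain}. If $\mu\le1$, then $\nu\le\e$, and the estimate follows from \eqref{E1} because
\[
\lambda^2|\nabla\Theta|^2=|\xi J_1+\eta J_2|^2\le C\Theta\big(f|\nabla p|^2+\nu^3g|\nabla h|^2\big).\qedhere
\]
\end{proof}

We shall use Moser's local boundedness theorem \cite{Mo} in the following form. Let $w\ge0$ be a weak subsolution, in the energy class, to $\p_tw=\dv(\lambda\nabla w)$ in $Q=(s-r^2/k,s)\times B_r(y)$, where $ck\le\lambda\le Ck$. Then
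\begin{equation}\label{Moser}
w^2\le \frac C{|Q|}\iint_Qw^2\qquad\text{a.e. in }(s-r^2/(4k),s)\times B_{r/2}(y).
\end{equation}

\begin{lemma}\label{L:weak}
If $\nu\le1$, then, for all $t>0$ and $k>0$,
\[
\|\Theta(t)\|_\infty\le Ct^{-d/(d+4)},\qquad \int_0^\infty\!\!\int_{\{\Theta>k\}}|\nabla f|^2\le\frac Ck .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{L:L2}, the function $\cW:=\Theta(0)^2+\int_0^\infty\Theta|\nabla\Theta|^2dt$ satisfies $\|\cW\|_1\le C$. Let $\mathcal M\cW$ be its Hardy--Littlewood maximal function. For a constant $c_0\in(0,1)$ to be chosen, set
\[
\Omega:=\{\mathcal M\cW>c_0k^2\},\qquad \varrho(x):=\operatorname{dist}(x,\R^d\setminus\Omega).
\]
The set $\Omega$ is open and $|\Omega|\le C/(c_0k^2)$. We first show that
\begin{equation}\label{claim}
\Theta\le k\quad\text{a.e. in }\{(t,x):\varrho(x)<3\sqrt{kt}\}.
\end{equation}

\textbf{A measure estimate.} Fix $x_0\notin\Omega$, $s>0$, and $R^2\ge ks$. In \eqref{sub}, let $\beta$ increase from $0$ to $1$ on $[k/4,k/2]$, with $|\beta'|\le C/k$ and $|\beta''|\le C/k^2$. Test with a cut-off function for $B_R(x_0)$ supported in $B:=B_{2R}(x_0)$. As $\lambda\le Ck$ and $|\nabla\Theta|^2\le4\Theta|\nabla\Theta|^2/k$ where $\beta'\ne0$, we obtain
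\begin{equation}\label{meas}
|\{\Theta(s)>k/2\}\cap B_R(x_0)|\le\frac C{k^2}\int_B\cW+\frac CR\Big(\frac{sR^d}k\int_B\cW\Big)^{1/2}\le C\sqrt{c_0}\,R^d .
\end{equation}

\textbf{Proof of \eqref{claim}.} Fix also $t>0$ and set
\begin{gather*}
k_j:=2^jk,\qquad \tau_j:=2^{-j/2}t/8,\qquad r_j:=\sqrt{k_j\tau_j},\qquad R_j:=5\sqrt{kt}+\sum_{i<j}r_i,\\
Z_j:=\Big(t-\sum_{i<j}\tau_i,\,2t\Big)\times B_{R_j}(x_0).
\end{gather*}
Note that $\sum_i\tau_i<t/2$ and $R_{j+1}\le Cr_j$. By Lemma~\ref{L:bdd}, $\Theta\le k_j$ in $Z_j$ for large $j$.

Assume that $\Theta\le k_{j+1}$ in $Z_{j+1}$. For $(s,y)\in Z_j$, the cylinder $Q:=(s-\tau_j,s)\times B_{r_j}(y)$ lies in $Z_{j+1}$. By \eqref{meas} with $R=R_{j+1}$,
\[
|Q\cap\{\Theta>k_j/2\}|\le C\sqrt{c_0}\,|Q| .
\]
Choose $n\le C$ with $(n-1)\lambda\ge\kappa\Theta$. Applying \eqref{sub} to smooth convex non-decreasing functions of $\Theta^n$ shows that $w:=(\Theta^n-(k_j/2)^n)_+$ satisfies $\p_tw\le\dv(\lambda\nabla w)$. On $Q\cap\{w>0\}$ we have $ck_j\le\lambda\le Ck_j$, and elsewhere we may replace $\lambda$ by $k_j$. So \eqref{Moser} gives $w\le Cc_0^{1/4}k_j^n$ in the smaller cylinder. We fix $c_0$ with $Cc_0^{1/4}\le1-2^{-n}$. Then $\Theta\le k_j$ in the smaller cylinders, which cover $Z_j$.

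By downward induction, $\Theta\le k$ in $Z_0$. Letting $(t,x_0)$ run through a countable dense subset of $(0,\infty)\times(\R^d\setminus\Omega)$ proves \eqref{claim}.

\textbf{Conclusion.} Since $\varrho\le C|\Omega|^{1/d}\le Ck^{-2/d}$, the first assertion follows from \eqref{claim}. For the second, let
\[
\zeta:=\min\{1,(\varrho/\sqrt{kt}-1)_+\},\qquad H(r):=r\ln(r/k)-r+k\in[0,(r-k)^2/k].
\]
Then $\p_t\zeta\le0$, and $\zeta$ vanishes outside $\Omega$. By \eqref{claim}, $\zeta=1$ on $\{\Theta>k\}$, and $f+G\le Ck$ where $\nabla\zeta\ne0$. Moreover,
\[
\int_0^\infty\!\!\int|\nabla\zeta|^2\le\int_\Omega\int_{\varrho^2/(4k)}^{\varrho^2/k}\frac{dt}{kt}\,dx\le\frac C{k^3}.
\]
We apply \eqref{chain} to $\Phi=H(f)+H(G)/\mu$ with the weight $\zeta^2$; the constant $\Phi(0)$ is harmless as $|\Omega|<\infty$. By \eqref{fG},
\[
\cD_\Phi=(1+\e)(|\nabla f|^2+\nabla f\cdot\nabla G)+|\nabla G|^2\ge c(|\nabla f|^2+|\nabla G|^2),
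\]
while $|\sum_i\Phi_iJ_i|\le Ck(|\nabla f|+|\nabla G|)$ where $\nabla\zeta\ne0$. Young's inequality gives, for all $t_1>0$,
\[
\int_{t_1}^\infty\!\!\int\zeta^2|\nabla f|^2\le Ck|\Omega|+\frac Ck\|\Theta(t_1)\|_2^2+Ck^2\int_0^\infty\!\!\int|\nabla\zeta|^2\le\frac Ck.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT2}]
Combine Lemmas~\ref{L:bdd}, \ref{L:L2}, and~\ref{L:weak}.
\end{proof}

For $\nu\le1$ we can now fix $C_*\ge1$ such that
\begin{equation}\label{M}
f(t),\ z(t),\ G(t),\ \ov f(t)\le M(t):=C_*\max\{1,t^{-d/(d+4)}\}.
\end{equation}
The energy only yields $\|g\|_2^2\le C/\e$. The next two lemmas remove the factor $1/\e$.

\begin{lemma}\label{L:g1}
If $\nu\le1$ and $0<\tau\le T$, then
\[
\sup_{[\tau,T]}\|g\|_2^2+\nu\int_\tau^T\!\!\int g|\nabla g|^2\le\Gamma(\tau)^2:=C(1+T+|\ln\tau|).
\]
\end{lemma}

\begin{proof}
Let $k:=M(\tau)$. Choose $\beta\in C^2$ with $\beta(0)=\beta'(0)=0$, $0\le\beta''\le1$, $\beta''=1$ on $[0,k/\nu]$, and $\beta''=0$ on $[2k/\nu,\infty)$. By \eqref{chain} and Young's inequality, for $t\le T$,
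\[
2\int\beta(g(t))+\nu\int_0^t\!\!\int\beta''(g)\,g|\nabla g|^2\le\|g_0\|_2^2+\int_0^T\!\!\int_{\{z\le2k\}}z|\nabla f|^2 .
\]
By \eqref{E2}, Lemma~\ref{L:weak}, and $z\le\Theta$, the last integral is at most
\[
\int_0^T\|\nabla f\|_2^2+\int_1^{2k}\Big(\int_0^T\!\!\int_{\{z>l\}}|\nabla f|^2\Big)dl\le C(1+T+\ln k).
\]
For $t\ge\tau$ we have $g\le k/\nu$ by \eqref{M}, and the claim follows.
\end{proof}

\begin{lemma}\label{L:g2}
If $\nu\ge1$, then $\sup_{t\ge0}\|g(t)\|_2^2+\nu\int_0^\infty\!\int g|\nabla h|^2\le C$.
\end{lemma}

\begin{proof}
Let $\chi$ be continuous, equal to $1$ on $[-\nu,0]$, zero outside $[-\nu-1,1]$, and affine on the two remaining intervals. Set $\rho(y):=(\nu+1)^{-1}\int_{-\infty}^y\chi$. Then
\begin{equation}\label{rho}
0\le1-\rho(y)\le\frac{(1-y)_+}{\nu+1}\quad\text{for all }y,\qquad \rho\le\chi\le2\nu\rho'\quad\text{for }y\le0 .
\end{equation}
With $y:=\ln(g/f)$, define
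\[
\Phi:=\frac{g^2}2+\Xi,\qquad \Xi:=f^2\int_{-\infty}^ye^r\rho(r)\,dr\in[0,fg].
\]
The function $\Phi$ is homogeneous of degree $2$ and $C^2$ away from the origin, since $\Xi$ is a polynomial for $y\le-\nu-1$ and for $y\ge1$. We have
\[
\Xi_{gg}=\frac fg\rho',\qquad \Xi_{fg}=\rho-\rho',\qquad \Xi_{ff}=e^y\rho'-2\int_{-\infty}^ye^r\rho'(r)\,dr,
\]
so that $|\Xi_{fg}|\le1$ and $|\Xi_{ff}|\le C\min\{1,e^y\}$.

Put $B:=\nu(g+f\rho')$ and $b:=\nu(g(1-\rho)+h\rho')$. Using $\nabla g=\nabla h-\nabla f$ and $\nabla f=\nabla p-\e\nabla h$, we find
\begin{align*}
\cD_\Phi={}&(B+\e b)|\nabla h|^2+f(\Xi_{ff}-\Xi_{fg})|\nabla p|^2\\
&+\big[(1+\e)f\Xi_{fg}-\e f\Xi_{ff}-b\big]\nabla p\cdot\nabla h .
\end{align*}
Clearly $0\le b\le2B$, and $b\le Cf$ by \eqref{rho} and $e^y(1-y)\le1$. Also $f(\Xi_{fg}^2+\Xi_{ff}^2)\le CB$. Indeed, for $y\ge0$ we have $f\le g\le B$, and for $y<0$ we use \eqref{rho} and $fe^y=g$. The square bracket is therefore bounded in absolute value by $C\sqrt{fB}$, and
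\[
\cD_\Phi\ge\tfrac12\nu g|\nabla h|^2-Cf|\nabla p|^2 .
\]
We conclude by \eqref{chain} and \eqref{E1}.
\end{proof}

\section{Estimating the error $\|f_\e(t)-\ov f(t)\|_{\Hm}$}\label{S4}

Let $\delta:=f-\ov f$. Then $\p_t\delta=\dv J$ with $J:=f\nabla p-\ov f\nabla\ov f$. By \eqref{E1}, \eqref{AB}, and Lemma~\ref{L:bdd}, $J\in L_1(0,T;L_2)$, so $\delta\in W^1_1(0,T;\Hm)$ and $\delta(0)=0$. Since $\int\delta=0$, a Fourier splitting and \eqref{E1}--\eqref{E2} give
\[
\|\delta(T)\|_{\Hm}\le C\big(\|\delta(T)\|_2+\||x|\delta(T)\|_1\big)\le C_T .
\]
It therefore suffices to prove
\begin{equation}\label{goal}
\|\delta(T)\|_{\Hm}\le C_T\,\e
\end{equation}
for $\e\le1/C_T'$, where $C_T'$ is any quantity of the form $C(1+T)^C$.

For $\nu\le1$ we shall use the coefficient
\[
a:=\tfrac12(f+\ov f)+G
\]
and the following Hardy-type inequalities.

\begin{lemma}\label{L:Hardy}
Let $\nu\le1$, $I=[\tau,\tau']$ with $0<\tau<\tau'\le\min\{2\tau,T\}$, $M:=M(\tau)$, and $\Lambda\ge2\sqrt{M(1+T)}$. Let $\psi\in W^1_\infty(I;L_2)$ have spatial Fourier support in $\{|\cdot|\le\Lambda\}$ and satisfy
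\[
\sup_I\|\nabla\psi\|_2^2+\int_I\!\int a|\Delta\psi|^2+\frac1M\int_I\|\p_t\psi\|_2^2\le N^2 .
\]
Set $Y(v):=\big(\int_I\!\int|\nabla v|^2|\nabla\psi|^2\big)^{1/2}$. Then $Y(\ov f)\le C\sqrt MN$. If $\e\ln\Lambda\le c$, with $c$ small enough, then also $Y(f)\le C(\ln\Lambda)^{3/2}\sqrt MN$.
\end{lemma}

\begin{proof}
Double integrals and norms are taken over $I\times\R^d$. The function $|\nabla\psi|^2$ is bounded and Lipschitz, so $Y(\ov f)$, $Y(f)$, and $Y(G)$ are finite. Suppose that $\p_tw=\dv(\nabla S+F)+D$. Testing with $|\nabla\psi|^2$ and using
\[
\int S\Delta|\nabla\psi|^2=2\int\big[S|D^2\psi|^2-S|\Delta\psi|^2-\Delta\psi\,\nabla S\cdot\nabla\psi\big],
\]
we obtain
\begin{multline}\label{Boch}
\iint\big[D|\nabla\psi|^2+2S|D^2\psi|^2\big]=\Big[\int w|\nabla\psi|^2\Big]_\tau^{\tau'}-2\iint w\nabla\psi\cdot\nabla\p_t\psi\\
+2\iint\big[S|\Delta\psi|^2+\Delta\psi\,\nabla S\cdot\nabla\psi+F\cdot D^2\psi\nabla\psi\big].
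\end{multline}

\textbf{The term $Y(\ov f)$.} Take $w=\ov f$, $S=\ov f^2/2$, $F=0$, and $D=0$. Integrate by parts in space in the term containing $\p_t\psi$. As $\ov f\le\min\{M,2a\}$, we get
\[
\|\ov fD^2\psi\|_2^2\le CMN^2+C\sqrt MN\,Y(\ov f).
\]
Testing $\Delta\ov f\ge-1/t$ with $\ov f|\nabla\psi|^2$ gives
\[
Y(\ov f)^2\le2\,Y(\ov f)\,\|\ov fD^2\psi\|_2+MN^2 .
\]
These two inequalities and Young's inequality prove the first claim.

\textbf{The term $Y(f)$.} For $r\in[0,M]$, let $\sigma(r):=r\ln(eM/r)+r$ and $\Sigma(r):=\int_0^rs\sigma'(s)\,ds$. Then
\[
0\le\sigma\le2M,\quad \sigma'\ge1,\quad r\sigma''=-1,\quad r(\sigma')^2\le CM,\quad \tfrac12r^2\sigma'\le\Sigma\le CMr .
\]
By \eqref{fG} and Lemma~\ref{L:chain}, identity \eqref{Boch} holds for both choices
\[
(U,v,w,S)=\big(f,\,G,\,\sigma(f),\,(1+\e)\Sigma(f)\big),\qquad (U,v,w,S)=\big(G,\,\e f,\,\sigma(G)/\mu,\,\Sigma(G)\big),
\]
with $F=U\sigma'(U)\nabla v$ and $D\ge|\nabla U|^2+\nabla U\cdot\nabla v$. Since $U\le2a$, the boundary terms and the two terms containing $S$ on the right-hand side contribute at most $CMN^2+C\sqrt MN\,Y(U)$.

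For the two remaining terms, let $\theta:=M\Lambda^{-2}$ and $L:=\sigma'(\theta)=1+2\ln\Lambda$. Note that $\theta\Lambda\sqrt T\le\sqrt M$. Write $\sigma(U)=\sigma(\min\{U,\theta\})+\sigma_1(U)$. The first part is at most $2\theta L$, while $0\le\sigma_1(U)\le LU$ and $|\nabla\sigma_1(U)|\le L|\nabla U|$. We use $\|\nabla\p_t\psi\|_2\le\Lambda\sqrt MN$ for the first part and integrate by parts in the second. This gives
\[
\Big|\iint w\nabla\psi\cdot\nabla\p_t\psi\Big|\le CLMN^2+CL\sqrt MN\,Y(U).
\]
On $\{U>\theta\}$ we have $2|F\cdot D^2\psi\nabla\psi|\le2S|D^2\psi|^2+L|\nabla v|^2|\nabla\psi|^2$. On $\{U\le\theta\}$ we have $|F|\le\theta L|\nabla v|$. As $\|D^2\psi\|_2\le\Lambda\sqrt TN$, this set contributes at most $2L\sqrt MN\,Y(v)$. Altogether, by Young's inequality,
\[
Y(U)^2\le CL^2MN^2+CL\,Y(v)^2 .
\]
Combining the two choices yields $Y(f)^2\le CL^3MN^2+CL^2\e^2Y(f)^2$. The last term is absorbed when $\e\ln\Lambda$ is small.
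\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT1} for $\nu\le1$]
Let $t_0:=\e^{(d+4)/2}$. By \eqref{E1} and \eqref{M},
\begin{equation}\label{layer}
\sup_{[0,t_0]}\|\delta\|_{\Hm}\le\int_0^{t_0}\|J\|_2\le C\Big(\int_0^{t_0}M(t)\,dt\Big)^{1/2}\le C\e .
\end{equation}
So assume $T>t_0$, and set
\[
N^2:=\|\delta(T)\|_{\Hm}^2+\int_{t_0}^T\!\!\int a\delta^2,\qquad \Lambda:=2\e^{-1}\sqrt{M(t_0)(1+T)} .
\]
Then $\ln\Lambda\le C\ln((2+T)/\e)$, so we may assume that $\e\ln\Lambda$ is as small as Lemma~\ref{L:Hardy} requires. We split $[t_0,T]$ into the intervals $I_j:=[\tau_j,\min\{2\tau_j,T\}]$, where $\tau_j:=2^jt_0<T$, and write $M_j:=M(\tau_j)$ and $\Gamma_j:=\Gamma(\tau_j)$.

\textbf{The dual problem.} Let $P$ be the Fourier projection onto $\{|\cdot|\le\Lambda\}$. Removing sufficiently low frequencies from $(-\Delta)^{-1}P\delta(T)$, we find $\psi_T\in PL_2$ with
\[
\|\nabla\psi_T\|_2\le\|\delta(T)\|_{\Hm},\qquad \int\delta(T)\psi_T\ge\tfrac12\|P\delta(T)\|_{\Hm}^2\ge\tfrac12\|\delta(T)\|_{\Hm}^2-C\e^2 .
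\]
As $a$ is bounded for $t\ge t_0$, the linear differential equation
\[
\p_t\psi+P\big(a(\Delta\psi+\delta)\big)=0,\qquad \psi(T)=\psi_T,
\]
has a solution $\psi\in W^1_\infty(t_0,T;PL_2)$. Testing it with $\Delta\psi$ gives
\[
\|\nabla\psi(t)\|_2^2+\int_t^T\!\!\int a|\Delta\psi|^2\le N^2,\qquad t\in[t_0,T].
\]
The equation then gives $\int_{I_j}\|\p_t\psi\|_2^2\le CM_jN^2$. Hence Lemma~\ref{L:Hardy} applies on each $I_j$, with $CN$ in place of $N$.

\textbf{Splitting the flux.} On $I_j$, let $\mathcal B:=\delta\min\{G,\delta^2/M_j\}$. On $\{M_jG<\delta^2\}$ we have $\delta\nabla G-\nabla\mathcal B=-G\nabla\delta$. On the complement, $|\delta|\le\sqrt{M_jG}$ and $\nabla\mathcal B=3\delta^2\nabla\delta/M_j$. Since
\[
J=\nabla\Big(a\delta-G\delta+\frac\e2f^2+\ov fG\Big)-G\nabla\ov f+\delta\nabla G,
\]
we can write $J=\nabla(a\delta+\cA)+\mathcal R$ with
\begin{gather*}
|\cA|\le Ca(G+\e f),\\
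|\mathcal R|\le G|\nabla\ov f|+\sqrt{M_jG}\,|\nabla G|+3\sqrt{G/M_j}\,|\delta||\nabla\delta| .
\end{gather*}
Differentiating $\int\delta\psi$ in time, we arrive at
\begin{multline}\label{dual}
\int\delta(T)\psi_T+\int_{t_0}^T\!\!\int a\delta^2=\int\delta(t_0)\psi(t_0)+\int_{t_0}^T\!\!\int(\delta-P\delta)\,a(\Delta\psi+\delta)\\
+\int_{t_0}^T\!\!\int\big[\cA\Delta\psi-\mathcal R\cdot\nabla\psi\big].
\end{multline}
The first term on the right is at most $C\e N$ by \eqref{layer}. By \eqref{E2}, the second is at most
\[
C\Lambda^{-1}\sqrt{M(t_0)}\,\|\nabla\delta\|_{L_2((0,T)\times\R^d)}N\le C\e N .
\]

\textbf{The linear terms.} Lemma~\ref{L:g1} and $\nu\ge\ov\mu\e$ give
\begin{equation}\label{Gj}
\sup_{I_j}\|G\|_2^2+\int_{I_j}\!\int G|\nabla G|^2\le C\e^2\Gamma_j^2 .
\end{equation}
By the Cauchy--Schwarz inequality and the bound for $Y(\ov f)$,
\[
\int_{I_j}\!\int\Big[|\cA||\Delta\psi|+\big(G|\nabla\ov f|+\sqrt{M_jG}\,|\nabla G|\big)|\nabla\psi|\Big]\le C\e\,\Gamma_j\sqrt{\tau_jM_j}\,N .
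\]
Because $\tau_jM_j=C_*\tau_j^{4/(d+4)}$ for $\tau_j\le1$, the sum over $j$ is at most $C_T\e N$.

\textbf{The cubic term.} Let $\gamma:=4/(d+4)$. The Gagliardo--Nirenberg inequality for $G^{3/2}$ reads $\|G\|_3^3\le C\big(\int G|\nabla G|^2\big)^{1-\gamma}\|G\|_2^{3\gamma}$. With \eqref{Gj}, it gives
\[
\int_{I_j}\|G\|_3^3\le C(\e\Gamma_j)^{2+\gamma}\tau_j^\gamma .
\]
As $|\delta|^3\le2a\delta^2$, H\"older's inequality and Lemma~\ref{L:Hardy} lead to
\begin{align*}
\int_{I_j}\!\int\sqrt{G/M_j}\,|\delta||\nabla\delta||\nabla\psi|
&\le CM_j^{-1/2}\Big(\int_{I_j}\|G\|_3^3\Big)^{1/6}N^{2/3}\big(Y(f)+Y(\ov f)\big)\\
&\le C(\ln\Lambda)^{3/2}(\e\Gamma_j)^{\frac13+\frac\gamma6}\tau_j^{\gamma/6}N^{5/3} .
\end{align*}
The factor $\e^{\gamma/6}$ absorbs the logarithm, so the sum over $j$ is at most $C_T\e^{1/3}N^{5/3}$.

Inserting these bounds in \eqref{dual}, we find
\[
N^2\le C_T\big(\e^2+\e N+\e^{1/3}N^{5/3}\big).
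\]
Young's inequality gives $N\le C_T\e$, and \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT1} for $\nu\ge1$]
Let $\tilde h:=\min\{h,2f\}$ and $\cA:=f\tilde h+\e\tilde h^2/2\in[0,4f^2]$. On $\{g<f\}$ we have $\nabla\cA=f\nabla h+h\nabla p$. On $\{g\ge f\}$ we have $\nabla\cA=4(1+\e)f(\nabla p-\e\nabla h)$. Therefore
\[
J=\nabla\Big(\frac{f+\ov f}2\,\delta+\e\cA\Big)+\e\sqrt f\,V,\qquad |V|\le C\big(\sqrt f|\nabla p|+\sqrt g|\nabla h|\big),
\]
and $\|V\|_{L_2((0,T)\times\R^d)}\le C$ by \eqref{E1} and Lemma~\ref{L:g2}. With $W:=\nabla(-\Delta)^{-1}\delta$, we obtain
\begin{equation}\label{primal}
\frac12\|W(t)\|_2^2+\frac12\int_0^t\!\!\int(f+\ov f)\delta^2=-\e\int_0^t\!\!\int\big[\cA\delta+\sqrt f\,V\cdot W\big].
\end{equation}
Let $N^2:=\sup_{[0,T]}\|W\|_2^2+\int_0^T\|\delta\|_3^3$, which is finite by Lemma~\ref{L:bdd}. We have $\e\cA|\delta|\le f\delta^2/4+C\e^2f^3$, and $\int_0^T\|f\|_3^3\le C_T+CN^2$ by \eqref{AB}.

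The Gagliardo--Nirenberg and Calder\'on--Zygmund inequalities give $\|W\|_3\le C\|\delta\|_3^\vartheta\|W\|_2^{1-\vartheta}$ with $\vartheta:=d/(d+6)$. Since $f\le\ov f+|\delta|$,
\begin{align*}
\int_0^T\!\!\int f|W|^2&\le C_TN^2+CN^{2-2\vartheta}\int_0^T\|\delta\|_3^{1+2\vartheta}\\
&\le C_T\big(N^2+N^{(8-2\vartheta)/3}\big)\le C_T(N^2+N^4).
\end{align*}
As $|\delta|\le f+\ov f$, identity \eqref{primal} now yields $N^2\le C_T(\e^2+\e N+\e N^2)$. For $\e\le1/(2C_T)$ this implies \eqref{goal}.
\end{proof}

\section{Optimality and the limiting behavior of $g_\e$}\label{S5}

\begin{proof}[Proof of Proposition~\ref{P:opt}]
Assume first that $\alpha\le1$, so that $\nu\le\ov\mu$. Let $\ov f$ be a Barenblatt solution of unit mass, shifted in time so that $f_0\in\cK$, and let $g_0:=f_0(\cdot-x_0)$. If $|x_0|$ is large, the functions
\begin{equation}\label{ex}
f_\e(t,x):=\ov f((1+\e)t,x),\qquad g_\e(t,x):=\ov f(\nu t,x-x_0)
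\end{equation}
have disjoint supports for $t\le1$ and all $\e\in(0,1)$. They solve \eqref{Pe} and satisfy the entropy and energy inequalities on $[0,1]$, and Theorem~\ref{T:0} continues them to weak solutions. Then
\[
\e^{-1}\|f_\e(1)-\ov f(1)\|_{H^{-1}}\to\|\p_t\ov f(1)\|_{H^{-1}}>0 .
\]

Now let $\alpha>1$, so that $\nu\to\infty$. We show that any data and any weak solutions will do. Suppose that $\sup_{[0,1]}\|\delta\|_{H^{-1}}=o(\e)$ along a sequence $\e\to0$. By \eqref{E2} and interpolation, $\int_0^1\|\delta\|_2^2=o(\e)$. Hence, for $\varphi\in C_c^\infty(\R^d)$,
\[
\e\int_0^1\!\!\int f\nabla h\cdot\nabla\varphi=-\int\delta(1)\varphi+\int_0^1\!\!\int\Big(\ov f\delta+\frac{\delta^2}2\Big)\Delta\varphi=o(\e),
\]
where we used $\ov f\Delta\varphi\in L_2(0,1;H^1)$. Lemma~\ref{L:g2} gives $\int_0^1\!\int g|\nabla h|\le C\nu^{-1/2}\to0$. As $(f+g)\nabla h=\nabla h^2/2$, it follows that $\Delta\int_0^1h^2dt\to0$ in distributions. The functions $\int_0^1h^2dt$ are bounded in $L_1$ by Lemma~\ref{L:g2}. Along a subsequence, they converge vaguely to a finite measure which is harmonic, and hence zero. But $h\ge f$, so this measure dominates $\int_0^1\ov f^2dt\ne0$, a contradiction.
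\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT3}]
Since $L_1\hookrightarrow H^{-d}$, we have $\|g(t)-g_0\|_{H^{-d}}\le C$. This settles the case $\nu\ge1$. For $\nu\le1$, Lemma~\ref{L:g1} gives $\int_0^T\|g\|_2^2\le C_T$. From
\[
\p_tg=\nu\Big[\frac12\Delta g^2+\dv(g\nabla f)\Big],
\]
the embedding $H^{d+2}\hookrightarrow W^2_\infty$, and \eqref{E2}, we deduce
\[
\|g(T)-g_0\|_{H^{-2-d}}\le C\nu\int_0^T\big(\|g\|_2^2+\|g\|_2\|\nabla f\|_2\big)\le C_T\nu .
\]
Interpolation between $H^{-2-d}$ and $H^{-d}$ gives the bound in $H^{-1-d}$.
\end{proof}

The solutions \eqref{ex} show that the rate $\mu\e$ in $H^{-2-d}$ is attained for $\alpha<1$, and that $g_\e$ need not converge to $g_0$ for $\alpha=1$.

\end{document}
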